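\documentclass[amsmath,amssymb]{revtex4}

\begin{document}

\title{Sharp coupling thresholds for breathing patterns in globally coupled
finite-size nonlinear lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
We determine how strongly $N$ anharmonic oscillators with an even on-site
potential can be globally coupled while all breathing patterns of a given
frequency still exist. A pattern assigns to each site either a small-amplitude
state or one of two large-amplitude states of opposite phase. Comparison
principles and degree theory show that all $3^N$ patterns exist below a coupling
threshold which does not depend on $N$. For hard potentials the threshold is
fixed by a single driven oscillator and is optimal at every frequency. Two-state
patterns with a minority of large sites survive beyond it, and exist exactly when
the frequency lies above the phonon spectrum. For soft potentials the threshold
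is the edge of the modulational instability of the uniform mode. It is optimal
for in-phase patterns under explicit conditions on the width of the well and on
the second harmonic. Neither the coupling nor the amplitude is assumed small.
\end{abstract}

\maketitle

\noindent
Discrete breathers are time-periodic, spatially localised motions of nonlinear
lattices (see \cite{FG} for a review). MacKay and Aubry \cite{MA} constructed them
by continuation from the uncoupled, or anti-continuum, limit. In that limit each
site rests or oscillates with one of two opposite phases, so that a motion is
labelled by a code with symbols $+,0,-$. Under non-resonance conditions every code
persists for sufficiently weak coupling, uniformly in the size of the network
\cite{MA,Aubry,SM,PS}. This argument does not locate the coupling at which the
first code is lost. For the discrete nonlinear Schr\"odinger (DNLS) chain that
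question was studied numerically in \cite{ABK}.

Away from weak coupling there are variational proofs for hard potentials
\cite{AKK}, small-amplitude theories \cite{BPP,PPP}, fixed point approaches
\cite{H2}, and global bifurcation results for branches issuing from linear modes
\cite{Pan,GA}. These do not deliver all prescribed patterns at a prescribed
frequency and coupling.

The work closest to ours is that of Hennig \cite{H1} on globally coupled lattices.
It states, with no restriction on the coupling, that every arrangement of one
small and one large state is realised by a periodic solution. Hennig observed that
the mean field drops out of the equation for the difference of two coordinates,
and applied comparison arguments to that equation. We use this observation
throughout. However, bounds on the difference do not force the two oscillators to
return to the origin together, and for soft potentials the statement in \cite{H1}
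fails at strong coupling (Remark 2 below). We therefore use none of its theorems.

In this work we prove the existence of all patterns built from three states, and
we identify the best size-independent bound on the coupling. To our knowledge an
optimal bound of this kind has not been obtained before for a Klein-Gordon lattice
with a general hard or soft potential. We take the potential to be even. Remark 3
shows that this cannot be dropped if the sites are to pass through zero together,
as they are required to do in \cite{H1}.

The lattice equations are
\begin{equation}
\ddot q_n=-f(q_n)+\kappa\,(m-q_n),\qquad m=\frac1N\sum_{j=1}^N q_j,\qquad
1\le n\le N, \label{eq:lattice}
\end{equation}
where $N\ge2$, $\kappa\ge0$ and $f=U'$. This is the system of \cite{H1}, with $N$
now denoting the total number of sites. The potential $U$ is even and of class
$C^2$, with $U(0)=0$ and $\omega_0^2=U''(0)>0$. The squared phonon frequencies are
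$\omega_0^2$ and $\omega_0^2+\kappa$.

We call $U$ {\it soft} if $f>0$ and $f'$ is strictly decreasing on an interval
$(0,R)$, $0<R\le\infty$. Only motions with $|q_n|<R$ are then considered. They may
pass the inflection points of $U$. Examples are $1-\cos q$ with $R=\pi$ and
$\log\cosh q$ with $R=\infty$. We call $U$ {\it hard} if $f'$ is strictly
increasing on $(0,\infty)$, and then set $R=\infty$. We write
\[
f[u,v]=\int_0^1 f'(v+s(u-v))\,ds,\qquad\mbox{so that}\qquad
f(u)-f(v)=f[u,v]\,(u-v).
\]

The frequency $\Omega(a,\kappa)$ of the oscillator $\ddot u+f(u)+\kappa u=0$ at
amplitude $a$ is given by
\begin{equation}
\frac1{\Omega(a,\kappa)}=\frac2\pi\int_0^{\pi/2}
\frac{d\theta}{\sqrt{\kappa+D(a,\theta)}},\qquad
D(a,\theta)=\frac{2\,[U(a)-U(a\sin\theta)]}{a^2\cos^2\theta}
=\frac2{\cos^2\theta}\int_{\sin\theta}^1 f[as,0]\,s\,ds. \label{eq:Omega}
\end{equation}
It increases with $\kappa$. As a function of $a$ it is strictly decreasing for
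soft and strictly increasing for hard potentials.

From now on we fix an amplitude $A\in(0,R)$ and put
\[
\omega=\Omega(A,0),\qquad \ell=\frac{\pi}{2\omega},\qquad
X=\{u\in C^2[0,\ell]:\ u(0)=0,\ \dot u(\ell)=0\}.
\]
A solution of (\ref{eq:lattice}) with all $q_n\in X$ extends to one of period
$2\pi/\omega$, by even reflection at $t=\ell$ and odd reflection at $t=0$. Unless
stated otherwise, solutions are understood to be of this type.

For $u\in X$ we write $u\gg0$ if $u>0$ on $(0,\ell]$ and $\dot u(0)>0$. This is an
open condition in the $C^2$ norm. We write $u\gg v$ if $u-v\gg0$. Let $\phi\gg0$
be the free oscillation of amplitude $A$,
\[
-\ddot\phi=f(\phi),\qquad \phi(\ell)=A .
\]
Any solution $u\gg0$ of this equation is concave and so has quarter period $\ell$.
Hence $\phi$ is the only one. The {\it uniform mode} $q_n=\phi$ solves
(\ref{eq:lattice}) for every $\kappa$.

For continuous $c(t)$ let $\lambda(c)$ be the lowest eigenvalue of $-d^2/dt^2-c$
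on $X$. It depends continuously on $c$, decreases strictly when $c$ is increased,
and equals $\omega^2-c$ for constant $c$. The thresholds for soft and hard
potentials are, respectively,
\begin{eqnarray}
\kappa_s&=&\lambda(f'(\phi)),\label{eq:ks}\\
\kappa_h&=&\sup\{\kappa\ge0:\ -\ddot w\ge f(w)+\kappa(w+\phi)
\mbox{ for some } w\in X,\ w\gg0\}.\label{eq:kh}
\end{eqnarray}
Both depend only on $U$ and $\omega$. Perturbations of the uniform mode with zero
mean obey $\ddot\xi+(f'(\phi)+\kappa)\xi=0$, and for soft $U$ the interval
$0<\kappa<\kappa_s$ is the first instability gap of this Hill equation. Equality
in (\ref{eq:kh}) describes one oscillator $-w$ driven by a uniform background.

Our estimates rest on the following comparison facts. They are classical in
nature; see \cite{PW} for (i)--(iii) and \cite{BO} for the argument in (iv). An
{\it arch} of a function is an interval $(t_1,t_2)\subset(0,\ell)$ on which it is
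positive and at both ends of which it vanishes.

\vspace*{0.4cm}
\noindent{\bf Lemma 1:} {\it Let $c$ be continuous on $[0,\ell]$.

(i) If $u\in X$, $u\ge0$ and $-\ddot u\ge cu$, then $u\equiv0$ or $u\gg0$. In the
second case $\lambda(c)\ge0$, with equality exactly when $-\ddot u=cu$.

(ii) If $\lambda(c)>0$, $u\in X$ and $-\ddot u\ge cu$, then $u\ge0$.

(iii) Suppose that some $\eta\in C^2[0,\ell]$ satisfies $\eta>0$ and
$-\ddot\eta>c\eta$ on $(0,\ell)$. Then no $u\in C^2[0,\ell]$ has an arch on which
$-\ddot u\le cu$. This applies in particular if $c<4\omega^2$.

(iv) Let $U$ be soft and $\mu\ge0$. If $u,v\in X$ take values in $(-R,R)$, with
$v\gg0$, $-\ddot u\le f(u)+\mu u$ and $-\ddot v\ge f(v)+\mu v$, then $u\le v$.

(v) Let $U$ be hard. If $u\gg0$ and $-\ddot u\ge f(u)$, then
$\max u=u(\ell)\le A$, with equality only for $u=\phi$.}

\vspace*{0.3cm}
\noindent{\bf Proof:} (i) If $u\gg0$ fails, then $u=\dot u=0$ at some $t_0$.
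Integrating $\ddot u\le\max|c|\,u$ twice from $t_0$ and using Gronwall's
inequality gives $u\equiv0$. For the second claim, integrate $-\ddot u-cu\ge0$
against the positive principal eigenfunction.

(ii) Multiply by $u^-=\max(-u,0)$ and integrate. This gives
$\int_0^\ell[(\dot u^-)^2-c(u^-)^2]\,dt\le0$, so that $u^-=0$.

(iii) On such an arch we would have
\[
0>\int_{t_1}^{t_2}(u\ddot\eta-\ddot u\eta)\,dt
=\dot u(t_1)\eta(t_1)-\dot u(t_2)\eta(t_2)\ge0 .
\]
If $c<4\omega^2$, take $\eta=\sin2\omega t$.

(iv) Let $(t_1,t_2)$ be a maximal open interval on which $u>v$, and put
$W=\dot uv-u\dot v$. Then $W(t_1)\ge0\ge W(t_2)$, also when $t_1=0$ or $t_2=\ell$.
But $\dot W\ge uf(v)-vf(u)>0$ on the interval, because $f(q)/q$ decreases. So
there is no such interval.

(v) By concavity $\dot u>0$ on $[0,\ell)$. Hence $\dot u^2/2+U(u)$ does not
increase, and $\dot u^2\ge2[U(u(\ell))-U(u)]$. Therefore
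$\ell=\int du/\dot u\le\pi/[2\Omega(u(\ell),0)]$, which means $u(\ell)\le A$.
Equality requires $\dot u^2/2+U(u)$ to be constant, and then $u=\phi$.
\hfill$\square$

\vspace*{0.4cm}
We first treat the reduced system that governs a lattice split into synchronised
groups of sites.

\section{Localised solutions for two and three coupled nonlinear oscillators}

Let $p_+,p_0,p_-\ge0$ be weights with sum one. We seek $x,y,z\in X$ such that
\begin{equation}
-\ddot u=f(u)+\kappa\,(u-m)\quad\mbox{for } u=x,y,z,\qquad
m=p_+x+p_0y+p_-z. \label{eq:three}
\end{equation}
If $p_-=0$, the equations for $x$ and $y$ are closed. We call them the
{\it two-oscillator system} and write $p=p_+$. The map
$(x,y,z)\mapsto(-z,-y,-x)$ is a symmetry which exchanges $p_+$ and $p_-$.

The mean field and the difference of two components $u,v$ obey
\begin{equation}
-\ddot m=p_+f(x)+p_0f(y)+p_-f(z),\qquad
-(\ddot u-\ddot v)=(f[u,v]+\kappa)(u-v). \label{eq:diff}
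\end{equation}
By Lemma 1(i), $u\ge v$ implies $u\equiv v$ or $u\gg v$, and
\begin{equation}
u\gg v\quad\Longrightarrow\quad\lambda(f[u,v])=\kappa. \label{eq:eigen}
\end{equation}

Given $\bar\kappa>0$, let $\mathcal S$ be the set of pairs consisting of a coupling
$\kappa\in[0,\bar\kappa]$ and a solution at that coupling, with the $C^2$ topology.
A {\it branch} is a connected subset of $\mathcal S$ that contains a solution for
every $\kappa\in[0,\bar\kappa]$. Start the oscillators at rest at $t=\ell$ from
the positions ${\bf a}$, and let $F(\kappa,{\bf a})$ be their positions at $t=0$.
The map $F$ is $C^1$ on the open set of data whose trajectories stay in $(-R,R)$,
and $\mathcal S$ is homeomorphic to its zero set.

At $\kappa=0$ each component of $F$ is the same odd function $F_0$ of one variable.
A zero of $F_0$, corresponding to $u\in X$, is simple exactly when
$-\ddot\xi=f'(u)\xi$ has no nonzero solution in $X$. We then call $u$
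nondegenerate. We denote by $P$ the solution $(\phi,0,-\phi)$ at $\kappa=0$, or
$(\phi,0)$ for the two-oscillator system.

\vspace*{0.4cm}
\noindent{\bf Lemma 2:} {\it Let $\mathcal G$ be open and closed in $\mathcal S$,
and let all components of its elements be bounded in modulus by some $R'<R$.
Suppose that the part $\mathcal G_0$ of $\mathcal G$ at $\kappa=0$ has nonzero
Brouwer degree as a set of zeros of $F(0,\cdot)$. Then $\mathcal G$ contains a
branch. The degree condition holds if $\mathcal G_0=\{P\}$ and both $0$ and $\phi$
are nondegenerate.}

\vspace*{0.3cm}
\noindent{\bf Proof:} The equations and the Arzel\`a--Ascoli theorem show that
$\mathcal G$ is compact. As it is open in $\mathcal S$, it has a bounded
neighbourhood whose closure lies in the domain of $F$ and contains no other zeros.
The Leray--Schauder continuation theorem \cite{LS} states that, if there are no
zeros on the relative boundary of such a neighbourhood and the degree at
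$\kappa=0$ is nonzero, then a connected set of zeros in it joins $\kappa=0$ to
$\kappa=\bar\kappa$. Finally, a single regular zero has degree $\pm1$.
\hfill$\square$

\vspace*{0.4cm}
As in Rabinowitz's global bifurcation theory \cite{Rab}, the task is to find order
properties that cannot be lost along a branch.

Let $U$ be soft. Then $f'(A)\le f'(\phi)\le f[\phi,0]$, strictly on $(0,\ell)$,
and $\lambda(f[\phi,0])=0$. Hence
\begin{equation}
0<\kappa_s<\omega^2-f'(A). \label{eq:ksb}
\end{equation}
Let $A_\kappa\in[A,R)$ be the root of $\Omega(A_\kappa,\kappa)=\omega$, and put
$A_\kappa=\infty$ if there is none. This quantity is nondecreasing in $\kappa$.
When it is finite, $-\ddot u=f(u)+\kappa u$ has a solution $\phi_\kappa\gg0$ of
amplitude $A_\kappa$.

The conditions on $A_\kappa$ below keep the motion inside the well. They hold
automatically if $R=\infty$. Indeed, in that case $0\le f'(\infty)<f'(A)$ and
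$\Omega(a,\kappa)^2\to f'(\infty)+\kappa$ as $a\to\infty$, so that
$A_\kappa<\infty$ for $\kappa\le\kappa_s$ by (\ref{eq:ksb}).

\vspace*{0.4cm}
\noindent{\bf Theorem 1:} {\it Let $U$ be soft, let $0<\bar\kappa<\kappa_s$, and
let the weights be arbitrary.

(a) If $2A_{\bar\kappa}-A<R$, then (\ref{eq:three}) has a branch on which
$z\ll y\ll x$, $x\ge\phi$ and $z\le-\phi$, while neither $y\ge\phi$ nor
$y\le-\phi$ holds on all of $[0,\ell]$.

(b) If in addition $\omega_0^2+\bar\kappa<4\omega^2$, the branch can be chosen to
start at $P$ and to satisfy, for $\kappa>0$,
\begin{equation}
\begin{array}{ll}
0\ll y\ll x\ll-z&\mbox{if } p_+>p_-,\\
y=0,\ \ z=-x&\mbox{if } p_+=p_-,\\
0\ll-y\ll-z\ll x\quad&\mbox{if } p_+<p_-.
\end{array}\label{eq:softorder}
\end{equation}

(c) If $A_{\bar\kappa}<R$ and $\omega_0^2+\bar\kappa<4\omega^2$, then the
two-oscillator system with $p>0$ has a branch starting at $P$ on which
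$0\ll y\ll x$ for $\kappa>0$.}

\vspace*{0.3cm}
\noindent{\bf Proof:} (a) Let $\mathcal G\subset\mathcal S$ be the open set on
which $z\ll y\ll x$ and $z\ll0\ll x$. There $z\le m\le x$, so both $x$ and $-z$
satisfy $-\ddot u\ge f(u)$. By concavity of $f$, the function $d=(x-z)/2$ satisfies
\[
-\ddot d=\tfrac12[f(x)+f(-z)]+\kappa d\le f(d)+\kappa d .
\]
Lemma 1(iv) yields
\begin{equation}
x\ge\phi,\qquad -z\ge\phi,\qquad x-z\le2\phi_\kappa. \label{eq:softbounds}
\end{equation}
The concave functions $x$ and $-z$ are largest at $t=\ell$. So all components are
bounded by $2A_{\bar\kappa}-A<R$.

The bounds (\ref{eq:softbounds}), the inequalities $z\le y\le x$ and the identity
$\lambda(f[x,y])=\kappa$ pass to limits of elements of $\mathcal G$. If
$x\equiv y$ in a limit, then
\begin{equation}
\kappa=\lambda(f'(x))\ge\lambda(f'(\phi))=\kappa_s, \label{eq:nomerge}
\end{equation}
which is excluded. Thus $x\gg y$, and by symmetry $y\gg z$. Hence $\mathcal G$ is
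closed. In the same way $y\ge\phi$ would give $f[x,y]\le f'(\phi)$ and
$\kappa\ge\kappa_s$. By symmetry $y\le-\phi$ is impossible too.

It remains to find the degree. Any solution $y\in X$ of $-\ddot y=f(y)$ with
$|y(\ell)|<A$ satisfies $-\phi\ll y\ll\phi$, by Lemma 1(iv) and (i). So
$\mathcal G_0$ consists precisely of the triples $(\phi,y,-\phi)$ with such a $y$.
Since $\kappa_s>0$, the zeros $\pm A$ of $F_0$ are simple. For small
$\varepsilon>0$ the interval $(-A+\varepsilon,A-\varepsilon)$ therefore contains
all zeros of $F_0$ in $(-A,A)$, and the odd function $F_0$ has opposite signs at
its ends. By the product formula $\mathcal G_0$ has degree $\pm1$, and Lemma 2
applies.

(b) If $p_+=p_-$, take $(\phi_\kappa,0,-\phi_\kappa)$. By symmetry it remains to
treat $p_+>p_-$. Define an open set $\mathcal G'\subset\mathcal S$ by
\[
z\ll0\ll x,\qquad y\ll x,\qquad \max(y+\phi)>0,\qquad
\dot m>0\mbox{ on }[0,\ell),\qquad \ddot m(\ell)<0 .
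\]
It contains $P$, where $m=(p_+-p_-)\phi$.

We first determine the sign of $y$ on $\mathcal G'$. With $v=\dot y$ we have
\[
-\ddot y=(f[y,0]+\kappa)\,y-\kappa m,\qquad
-\ddot v=(f'(y)+\kappa)\,v-\kappa\dot m .
\]
Here $m,\dot m\ge0$, and both coefficients are at most
$\omega_0^2+\kappa<4\omega^2$. By Lemma 1(iii) neither $y$ nor $v$ has an arch.
If $v(0)>0$, it follows that $y\gg0$. If $v(0)\le0$, then $v\le0$ throughout,
because $v(\ell)=0$. In that case $u=-y\ge0$ satisfies
$-\ddot u=f(u)+\kappa(u+m)\ge f(u)$, so that $u\equiv0$ or $u\ge\phi$ by Lemma 1(i)
and (iv). The definition of $\mathcal G'$ excludes the second alternative, and the
first forces $\kappa=0$.

Thus $y\ge0$ on $\mathcal G'$, and $y\gg0$ if $\kappa>0$. In particular
$\mathcal G'\subset\mathcal G$ and $\mathcal G'_0=\{P\}$. Since $m\ge0$, Lemma
1(iv) with $\mu=\kappa$ gives
\begin{equation}
x\le\phi_\kappa\le-z. \label{eq:sandwich}
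\end{equation}
The function $s=-z-x\ge0$ obeys $-\ddot s=(f[-z,x]+\kappa)s+2\kappa m$. Hence
$s\gg0$ for $\kappa>0$, which proves (\ref{eq:softorder}) on $\mathcal G'$.

Next we show that $\mathcal G'$ is closed. A limit of its elements lies in
$\mathcal G$ and satisfies $0\le y\le x\le-z$ and $m\ge0$. Only the two conditions
on $m$ need checking. Put $\rho=f[z,0]>0$. As $f(q)/q$ decreases with $|q|$, we
have $f(x)\ge\rho x$, $f(y)\ge\rho y$ and $f(z)=\rho z$. Therefore
\begin{equation}
-\ddot m\ge\rho\,m. \label{eq:mconcave}
\end{equation}
If $m\equiv0$, then $x=\phi_\kappa=-z$ by Lemma 1(iv), and so
$m=(p_+-p_-)x+p_0y\gg0$, a contradiction. Hence $m\gg0$ by Lemma 1(i). Now
(\ref{eq:mconcave}) gives $\ddot m<0$ on $(0,\ell]$, and thus $\dot m>0$ on
$[0,\ell)$.

Finally, $0$ is nondegenerate, because $\omega<\omega_0<2\omega$ shows that
$\omega_0$ is not an odd multiple of $\omega$. Lemma 2 applies to $\mathcal G'$.

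(c) Repeat the proof of (b) with every reference to $z$ deleted. The bound
$x\ge\phi$ and the argument (\ref{eq:nomerge}) do not involve $z$. The first
inequality of (\ref{eq:sandwich}) gives $0\le y\le x\le A_{\bar\kappa}<R$. In
(\ref{eq:mconcave}) take $\rho=f[x,0]$, and note that $m\ge px\gg0$.
\hfill$\square$

\vspace*{0.4cm}
Part (a) needs no non-resonance condition. For hard potentials the comparison in
Lemma 1(iv) is not available. In the next Theorem its place is taken by a pointwise
bound on the mean field.

\vspace*{0.4cm}
\noindent{\bf Theorem 2:} {\it Let $U$ be hard. Then
\begin{equation}
0<\sup_{a>0}\frac{\omega^2a-f(a)}{a+A}\le\kappa_h\le
\frac{\pi}{\pi+2}\,(\omega^2-\omega_0^2). \label{eq:khb}
\end{equation}

(a) Let $0<\bar\kappa<\kappa_h$. There is a number $b\in(0,A)$ such that, for all
weights, (\ref{eq:three}) has a branch starting at $P$ on which
\begin{equation}
z\ll y\ll x,\qquad z\ll0\ll x,\qquad
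\max|y|<b,\qquad x(\ell),\,|z(\ell)|\in(b,A]. \label{eq:hardorder}
\end{equation}
If $p_-=0<p_+$ and $\kappa>0$, then also $y\ll0$.

(b) Let $0<\bar\kappa<\omega^2-\omega_0^2$ and $0<p<1/2$. Then the two-oscillator
system has a branch starting at $P$ on which $0\ll-y\ll x$ for $\kappa>0$.}

\vspace*{0.3cm}
\noindent{\bf Proof:} Put $S=\sin\omega t$ and $W=\dot\phi S-\phi\dot S$. Then
$W(0)=W(\ell)=0$ and $\dot W=(\omega^2-f[\phi,0])\phi S$, where the bracket
decreases with $t$. Hence $W\ge0$, the ratio $\phi/S$ is nondecreasing, and
$\phi\le AS$. For $w=aS$ we obtain
\[
-\ddot w-f(w)\ge(\omega^2a-f(a))S,\qquad w+\phi\le(a+A)S .
\]
This gives the lower bound in (\ref{eq:khb}), which is positive since
$\omega>\omega_0$.

Now let $w$ and $\kappa$ be as in (\ref{eq:kh}). Integration against $S$ gives
\[
(\omega^2-\omega_0^2)\int_0^\ell wS\,dt\ge\kappa\int_0^\ell(w+\phi)S\,dt .
\]
We have $w\le A$ by Lemma 1(v), and $\phi\ge At/\ell$ by concavity. So
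$\int wS\le A/\omega$ and $\int\phi S\ge2A/(\pi\omega)$, and the upper bound
follows.

(a) Choose $\kappa'>\bar\kappa$ and $w\gg0$ with
$-\ddot w\ge f(w)+\kappa'(w+\phi)$, and let $b=w(\ell)=\max w$. By Lemma 1(v) and
(i), $b<A$ and $\lambda(f[w,0])>0$.

{\it Step 1: the mean field.} Consider any solution with $z\ll y\ll x$ and
$z\ll0\ll x$. Lemma 1(v), applied to $x$ and $-z$, shows that all components are
bounded by $A$. We claim that
\begin{equation}
|m(t)|\le\phi(t),\qquad 0\le t\le\ell. \label{eq:mean}
\end{equation}
By (\ref{eq:diff}) the differences $x-y$ and $y-z$ are concave. Their derivatives
vanish at $\ell$, so $\dot z\le\dot y\le\dot x$. Write $u_i$ for the components and
$p_i$ for their weights, and put $H=\dot m^2/2+\sum_ip_iU(u_i)$. Since $f$ is
increasing,
\[
\dot H=\sum_ip_if(u_i)(\dot u_i-\dot m)
=\sum_{i<j}p_ip_j\,[f(u_i)-f(u_j)]\,(\dot u_i-\dot u_j)\ge0 .
\]
As $U$ is convex and $\dot m(\ell)=0$, this gives
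\[
\tfrac12\dot m^2+U(m)\le H(t)\le H(\ell)\le U(A).
\]
Let $\Theta(q)=\int_0^q\{2[U(A)-U(r)]\}^{-1/2}dr$. This function is odd and
increasing, and $\Theta(\phi(t))=t$. As long as $|m|<A$ we have
$|d\Theta(m)/dt|\le1$, and hence $|\Theta(m(t))|\le t$. So $|m|$ cannot reach $A$
before $t=\ell$, and (\ref{eq:mean}) follows.

Consequently, for each component $u$ and either sign, $e=w\mp u$ satisfies
\begin{equation}
-\ddot e-(f[w,\pm u]+\kappa)\,e\ \ge\
(\kappa'-\kappa)w+\kappa'\phi\pm\kappa m\ >\ 0\quad\mbox{on }(0,\ell].
\label{eq:barrier}
\end{equation}

{\it Step 2: a comparison function.} For the same solutions $\ddot x\le0$, and
$\dot x>0$ on $[0,\ell)$. Moreover
$-\dddot x=f'(x)\dot x+\kappa(\dot x-\dot m)\ge f'(x)\dot x$. Since
$\kappa<\omega^2$ by (\ref{eq:khb}), the function $\eta=\dot x\sin\omega t$
satisfies
\begin{equation}
-\ddot\eta=-\dddot x\sin\omega t-2\omega\ddot x\cos\omega t+\omega^2\eta
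>(f'(x)+\kappa)\,\eta\quad\mbox{on }(0,\ell). \label{eq:eta}
\end{equation}
Thus Lemma 1(iii) applies with $c=f'(x)+\kappa$.

{\it Step 3: an open and closed set.} Define the open set
$\mathcal G\subset\mathcal S$ by
\[
z\ll y\ll x,\qquad z\ll0\ll x,\qquad -w\ll y\ll w,\qquad
x(\ell)>b,\qquad -z(\ell)>b .
\]
A limit of its elements satisfies the corresponding weak inequalities and
(\ref{eq:mean}), and therefore also (\ref{eq:barrier}). Taking $u=y$ in
(\ref{eq:barrier}) and using Lemma 1(i), we get $-w\ll y\ll w$. So
$z(\ell)\le-b<y(\ell)<b\le x(\ell)$, and Lemma 1(i) restores $z\ll y\ll x$ and
$z\ll0\ll x$.

Suppose that $x(\ell)=b$, and let $g=x-w$. Then $g(\ell)=\dot g(\ell)=0$, and
$\ddot g(\ell)>0$ by (\ref{eq:barrier}). So $g$ is positive just before $\ell$.
As $g(0)=0$, it has an arch. On this arch $0<w<x$, and hence
$-\ddot g\le(f[w,x]+\kappa)g\le(f'(x)+\kappa)g$. This contradicts Step 2. Thus
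$x(\ell)>b$, and by symmetry $-z(\ell)>b$. Hence $\mathcal G$ is closed.

{\it Step 4: the degree.} On $\mathcal G$ we have
$\lambda(f[y,0])\ge\lambda(f[w,0])>0$. At $\kappa=0$ this forces $y=0$, so that
$\mathcal G_0=\{P\}$. The solution $0$ is nondegenerate because $\omega>\omega_0$.

Suppose that $\xi\in X$ solves $-\ddot\xi=f'(\phi)\xi$ with $\dot\xi(0)>0$. By
Step 2 applied to $P$, it has no arch. So $\xi\gg0$ and $\lambda(f'(\phi))=0$.
This contradicts
\begin{equation}
\lambda(f'(\phi))<\lambda(f[\phi,0])=0. \label{eq:neg}
\end{equation}
Hence $\phi$ is nondegenerate, and Lemma 2 provides the branch.

If $p_-=0$, then $u=-y$ obeys
\begin{equation}
-\ddot u=f[y,0]\,u+\kappa p_+(x-y). \label{eq:anti}
\end{equation}
Lemma 1(ii) and (i) give $u\gg0$ whenever $\kappa p_+>0$.

(b) Now let $\mathcal G$ be the open set on which $-x\ll y\ll x$. There
$-\ddot x\ge f(x)$, so $|y|\le x\le A$ and $\lambda(f[y,0])>\lambda(f[x,0])\ge0$.
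By (\ref{eq:anti}), $\mathcal G_0=\{P\}$ and $y\ll0$ for $\kappa>0$. The sum
$s=x+y$ satisfies
\begin{equation}
-\ddot s=f[x,-y]\,s+\kappa(1-2p)(x-y). \label{eq:sum}
\end{equation}
So $\lambda(f[x,-y])\ge0$ and $\lambda(f[x,y])=\kappa$ on $\mathcal G$, and both
relations pass to limits.

If $x\equiv y$ in a limit, then $x\ge0$ is a free oscillation and equals $0$ or
$\phi$. This gives $\kappa=\omega^2-\omega_0^2$ or, by (\ref{eq:neg}), $\kappa<0$.
Both are excluded, so $x\gg y$. If $s\equiv0$, then (\ref{eq:sum}) forces
$\kappa=0$ and $x=-y=\phi$. But then $\lambda(f'(\phi))\ge0$, contrary to
(\ref{eq:neg}). Hence $s\gg0$ by Lemma 1(i). So $\mathcal G$ is closed and Lemma 2
applies. \hfill$\square$

\vspace*{0.4cm}
The thresholds $\kappa_s$ and $\kappa_h$ do not depend on the weights. We can
therefore pass to lattices of any size.

\section{Breathing patterns and their thresholds for globally coupled
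finite-size lattices}

For the DNLS equation with global coupling the stationary problem is algebraic,
and exact solutions go back to \cite{ELS}. For (\ref{eq:lattice}) the role of the
algebraic equations is played by (\ref{eq:three}).

Given a code $\sigma\in\{+,0,-\}^N$, let $p_+,p_0,p_-$ be the fractions of sites
carrying each symbol. Set $q_n=x$, $y$ or $z$ according as $\sigma_n=+$, $0$ or
$-$. This turns solutions of (\ref{eq:three}) into solutions of
(\ref{eq:lattice}). The zero code is realised by the state of rest. As usual the
codes $\sigma$ and $-\sigma$ are counted separately, although a shift by half a
period turns a solution for one into a solution for the other.

A {\it two-state pattern} is a solution in which a fraction $p\in(0,1)$ of the
sites, the large ones, follow $x$ while the others follow $y$. We call it
{\it in-phase} if $0\ll y\ll x$. We call it {\it out-of-phase} if $y\ll0\ll x$ and
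$\max|y|<\max x$. These correspond to the patterns of \cite{H1} for soft and hard
potentials, except that in the second case only the amplitudes are compared.

\vspace*{0.4cm}
\noindent{\bf Theorem 3:} {\it Let $U$ be soft.

(a) If $0<\kappa<\kappa_s$ and $2A_\kappa-A<R$, then for every $N$ the lattice
(\ref{eq:lattice}) has $3^N$ distinct solutions of period $2\pi/\omega$, one for
each code. If also $\omega_0^2+\kappa<4\omega^2$, they can be chosen to obey
(\ref{eq:softorder}) and to be joined by branches to the uncoupled solutions
$q_n=\sigma_n\phi$.

(b) If $0<\kappa<\kappa_s$, $A_\kappa<R$ and $\omega_0^2+\kappa<4\omega^2$, then
in-phase two-state patterns exist for every $N$ and every choice of the large
sites.

(c) An in-phase two-state pattern with $p>A/R$ can exist only if
$\kappa<\lambda(f'(\phi/p))$. In particular, if $\kappa>\kappa_s$, the in-phase
pattern with exactly one small site does not exist for any sufficiently large $N$.}

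\vspace*{0.3cm}
\noindent{\bf Proof:} Parts (a) and (b) follow from Theorem 1 with
$\bar\kappa=\kappa$. The solutions in (a) are distinct, because $q_n\ge\phi$ holds
exactly when $\sigma_n=+$, and $q_n\le-\phi$ exactly when $\sigma_n=-$.

(c) Concavity of $f$ gives $-\ddot m=pf(x)+(1-p)f(y)\le f(m)$. By Lemma 1(iv),
\begin{equation}
px\le m\le\phi. \label{eq:msoft}
\end{equation}
Hence $f[x,y]>f'(x)\ge f'(\phi/p)$ on $(0,\ell]$, and (\ref{eq:eigen}) gives
$\kappa<\lambda(f'(\phi/p))$. For $p=1-1/N$ this bound tends to $\kappa_s$ as
$N\to\infty$. \hfill$\square$

\vspace*{0.4cm}
Thus $\kappa_s$ is the exact size-independent threshold for in-phase patterns
whenever the two side conditions in (b) hold for all $\kappa<\kappa_s$. By
(\ref{eq:ksb}) this is the case for every soft potential with $R=\infty$ and every
free oscillation with $\omega\ge\omega_0/\sqrt3$. For hard potentials there are no
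side conditions.

\vspace*{0.4cm}
\noindent{\bf Theorem 4:} {\it Let $U$ be hard and $\kappa>0$.

(a) If $\kappa<\kappa_h$, then for every $N$ the lattice (\ref{eq:lattice}) has
$3^N$ distinct solutions of period $2\pi/\omega$, one for each code. They obey
(\ref{eq:hardorder}) and are joined by branches to $q_n=\sigma_n\phi$. They include
out-of-phase two-state patterns for every choice of the large sites.

(b) If $\kappa>\kappa_h$, the out-of-phase pattern with exactly one small site does
not exist for any sufficiently large $N$.

(c) For any $N$ and any nonempty set of fewer than $N/2$ large sites, an
out-of-phase two-state pattern exists if and only if $\omega^2>\omega_0^2+\kappa$.
It can be chosen so that $|y(t)|<|x(t)|$ except at the instants when all sites pass
through zero.}

\vspace*{0.3cm}
\noindent{\bf Proof:} (a) Apply Theorem 2(a). The code is recovered by comparing
$q_n(\ell)$ with $\pm b$, so the solutions are distinct.

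(b) Suppose that such patterns $(x_N,y_N)$ exist along a sequence $N\to\infty$.
By Lemma 1(v), $|y_N|\le x_N(\ell)\le A$. A subsequence therefore converges in
$C^2$ to a solution $(x,y)$ of the two-oscillator system with $p=1$, and
$y\le0\le x$. Here $x$ is a free oscillation, so $x=0$ or $x=\phi$.

Assume that $x=0$. The functions $u_N=x_N/x_N(\ell)$ lie between $0$ and $1$ and
satisfy
\[
|\ddot u_N+f[x_N,0]\,u_N|\le2\kappa/N .
\]
A subsequence converges to some $u\in X$ with $u(\ell)=1$ and
$-\ddot u=\omega_0^2u$. This is impossible because $\omega>\omega_0$.

Hence $x=\phi$, and $w=-y\ge0$ solves $-\ddot w=f(w)+\kappa(w+\phi)$. By Lemma
1(i), $w\gg0$. So $\kappa\le\kappa_h$, a contradiction.

(c) Sufficiency is Theorem 2(b). Necessity follows from (\ref{eq:eigen}), since
$f[x,y]>\omega_0^2$ on $(0,\ell]$. \hfill$\square$

\vspace*{0.4cm}
\noindent{\it Remark 1 (three states is the maximum).} For soft or hard $U$, no
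solution has four states $q_1\gg q_2\gg q_3\gg q_4$ whose moduli are pointwise
ordered. Indeed, after changing all signs and relabelling if necessary,
$|q_3|\le|q_2|$, and so $q_2>0$ on $(0,\ell]$. For soft $U$ this gives
$f[q_1,q_2]<f'(q_2)<f[q_2,q_3]$ there. For hard $U$ the inequalities are reversed.
In both cases (\ref{eq:eigen}), which holds for any two lattice sites, is violated.

\vspace*{0.3cm}
\noindent{\it Remark 2 (the coupling must be restricted).} Let $U'(0)=0$ and
$0<U''\le\omega_0^2$ on the range of the motion, as in the soft case of \cite{H1}.
No symmetry of $U$ or of the solution is assumed here. Suppose that all $q_n$ are
positive on $(0,t_*)$ and vanish at its ends, and that $d=q_k-q_l>0$ on this
interval for some pair of sites. Then $-\ddot d>\kappa d$ and
$-\ddot m\le\omega_0^2m$. Integration against $\sin(\pi t/t_*)$ gives
\[
\kappa<(\pi/t_*)^2\le\omega_0^2 .
\]
So for $\kappa\ge\omega_0^2$ the solutions described in Theorem 3 of \cite{H1} do
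not exist at any frequency.

\vspace*{0.3cm}
\noindent{\it Remark 3 (evenness cannot be dropped).} Let $U$ be analytic near $0$
and not even, with $U'(0)=0$ and $U''(0)=1$. Let $\phi$ be a sufficiently small
free oscillation, of period $T\ne2\pi$, and let $0<p<1$. Then the two-oscillator
system has no $T$-periodic solutions $(x_j,y_j)\to(\phi,0)$, with
$0<\kappa_j\to0$, such that $y_j$ vanishes whenever $x_j$ does.

To prove this, suppose the contrary. We have
$\ddot y_j+(f[y_j,0]+\kappa_jp)y_j=\kappa_jp\,x_j$, and $T$ is close to but
different from $2\pi$. Hence $y_j/(\kappa_jp)$ converges uniformly to the unique
$T$-periodic solution $Y$ of $\ddot Y+Y=\phi$. The function $Y$ vanishes at the
zeros of $\phi$. By uniqueness it is even about the turning points of $\phi$.

Take $\phi(0)=0$ and $\dot\phi(0)=\epsilon>0$, and let $\pm\tau_\pm$ be the
adjacent turning times. The functions $u_\pm(t)=\pm\phi(\pm t)/\epsilon$ solve
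\[
\ddot u+u+h(u,\pm\epsilon)=0,\quad u(0)=0,\quad\dot u(0)=1,\qquad
h(u,\epsilon)=f(\epsilon u)/\epsilon-u .
\]
Let $\gamma q^{2k}$, $\gamma\ne0$, be the first even power in $f$. For bounded $u$,
both $h$ and $\partial_uh$ are $O(\epsilon)$, and
$h(u,\epsilon)-h(u,-\epsilon)=2\gamma\epsilon^{2k-1}u^{2k}+O(\epsilon^{2k+1})$.
Put $I_\pm=\int_0^{\tau_\pm}u_\pm\cos(\tau_\pm-t)\,dt$. As $\epsilon\to0$ we have
$u_\pm\to\sin t$, $\tau_\pm\to\pi/2$ and $I_\pm\to\pi/4$. By Gronwall's inequality
$u_+-u_-=O(\epsilon^{2k-1})$ in $C^1$, and so $\tau_+-\tau_-$ and $I_+-I_-$ obey
the same bound.

Any $v$ with $v(0)=\dot v(\tau)=0$ satisfies
\[
\int_0^\tau(\ddot v+v)\cos(\tau-t)\,dt=-\dot v(0)\cos\tau .
\]
For $v=u_\pm$ this gives
$\cos\tau_\pm=\int_0^{\tau_\pm}h(u_\pm,\pm\epsilon)\cos(\tau_\pm-t)\,dt
=O(\epsilon)$, and therefore
\[
\cos\tau_+-\cos\tau_-=2\gamma\epsilon^{2k-1}\int_0^{\pi/2}\sin^{2k+1}t\,dt
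+O(\epsilon^{2k}).
\]
For $v=\pm Y(\pm t)$ it gives $\epsilon I_\pm=-\dot Y(0)\cos\tau_\pm$, and therefore
\[
\cos\tau_+-\cos\tau_-=\frac{I_+-I_-}{I_-}\cos\tau_-=O(\epsilon^{2k}).
\]
The last two formulas contradict each other for small $\epsilon$.

\vspace*{0.4cm}
For standard potentials the results become explicit.

\vspace*{0.4cm}
\noindent{\bf Corollary:} {\it Let $\kappa>0$.

(a) For a hard polynomial potential, all $3^N$ patterns exist for every $N$ once
$\omega$ exceeds a bound that depends only on $U$ and $\kappa$. For $U=q^2/2+q^4/4$
it suffices that $\omega^2\ge1+6\kappa$.

(b) For $U=1-\cos q$ one has $\kappa_s=\sin^2(A/2)$. Let $A\le\pi/2$ and $N\ge3$.
Then all in-phase two-state patterns exist if and only if $\kappa<\sin^2(A/2)$. If
this inequality holds and $A\le\pi/3$, then all $3^N$ patterns exist and obey
(\ref{eq:softorder}).}

\vspace*{0.3cm}
\noindent{\bf Proof:} (a) For hard $U$ we have $D(A,\theta)\ge D(A,0)$ in
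(\ref{eq:Omega}), so that $\omega^2\ge2U(A)/A^2$. The choice $a=A/2$ in
(\ref{eq:khb}) gives
\[
\kappa_h\ge\frac2{3A}\left[\frac{U(A)}A-f(A/2)\right].
\]
For a polynomial of degree $r\ge4$ this tends to infinity with $A$, because
$r\,2^{1-r}<1$. In the quartic case put $\delta=\omega^2-1\ge A^2/2$ and
$a=\sqrt\delta/2$. Then $\kappa_h\ge3\delta/(4+8\sqrt2)>\delta/6$.

(b) The linearisation about a synchronous motion of pendula is Lam\'e's equation
(see e.g.\ \cite{KLZ}). Put $k=\sin(A/2)$ and $\psi=\sin(\phi/2)\gg0$. From
$\dot\phi^2=4(k^2-\psi^2)$ one finds $-\ddot\psi=(\cos\phi+k^2)\psi$. Hence
$\kappa_s=k^2$.

Let $\kappa<k^2$. By Gauss's formula $\omega$ is the arithmetic-geometric mean of
$1$ and $\cos(A/2)$, so $\omega^2\ge\cos(A/2)$. For $A\le\pi/2$ this gives
$1+\kappa<4\omega^2$. Jensen's inequality in (\ref{eq:Omega}) and an integration
by parts give
\[
\Omega(B,\kappa)^2\le\kappa+j(B),\qquad j(B)=2J_1(B)/B ,
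\]
where $J_1$ is the Bessel function. Hence $A_\kappa<B$ whenever
$j(B)<c(A):=\cos(A/2)-\sin^2(A/2)$. The function $c$ is decreasing, and the
alternating power series of $j$ shows that
\[
j(\pi)<0.19<c(\pi/2),\qquad j(5\pi/8)<0.60<c(\pi/3),\qquad
j(\pi/2)<0.73<c(\pi/4).
\]
The first of these gives $A_\kappa<\pi$ for $A\le\pi/2$. The second and third give
$2A_\kappa-A<\pi$ for $\pi/4\le A\le\pi/3$ and for $A\le\pi/4$, respectively.
Theorem 3 now yields both existence statements.

Conversely, consider an in-phase pattern with one small site, so that $p\ge2/3$.
Put $s=(x+y)/2$ and $d=(x-y)/2$. On $(0,\ell]$ we have $0<d<s$, and
$s+d/3\le m\le\phi\le\pi/2$ by (\ref{eq:msoft}). Using $\tan s>d$ and
$\sin(d/3)\ge2d/(3\pi)$, we obtain
\[
\frac{\cos(s+d/3)}{\cos s}\le1-\frac{2d^2}{3\pi}<1-\frac{d^2}6<\frac{\sin d}d .
\]
Thus $f[x,y]=\cos s\,\sin d/d>\cos(s+d/3)\ge\cos\phi$, and (\ref{eq:eigen}) gives
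$\kappa<\kappa_s$. \hfill$\square$

\vspace*{0.4cm}
Every in-phase two-state pattern has $x\ge\phi$. The range $A\le\pi/2$ therefore
covers all such patterns of pendula that stay between the inflection points, which
is the setting of \cite{H1}.

\section{Summary}

For globally coupled lattices with an even on-site potential we have constructed
all $3^N$ breathing patterns of a given frequency, up to a coupling that is
determined by one oscillator and is the same for all lattice sizes. For hard
potentials this coupling is $\kappa_h$, and no larger value works for all $N$.
Two-state patterns with a minority of large sites persist further, exactly until
the upper phonon frequency reaches the frequency of the pattern. For soft
potentials existence holds up to the edge $\kappa_s$ of modulational instability,
provided the well is wide enough. If the second harmonic also lies above the phonon
spectrum, then $\kappa_s$ is the exact size-independent threshold for in-phase
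patterns. In both cases the obstruction beyond the threshold is a single small site
in a background of large ones.

The non-existence statements in Theorems 3 and 4 concern patterns with the time
symmetries of the free oscillation. We have not addressed uniqueness or stability,
nor the behaviour exactly at the threshold for general potentials.

\end{document}
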